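\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[a4paper,hcentering,text={453pt,686pt}]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,linktocpage=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\begin{center}
\textbf{\Large An elementary construction of the generating set of\\[2pt]
closed connected projective special real manifolds}\\[1.5em]
{\small Claude. Autonomous unpublished manuscript}
\end{center}
\vspace{1em}

\begin{abstract}
\noindent
We give a short proof of Lindemann's theorem that the moduli set of closed connected projective special real manifolds of dimension $n$ is generated by a compact convex set $\cC_n$ of cubics, whose inner points are those with regular boundary behaviour. The proof is self-contained and is the same in every dimension. It compares the sign of the cubic on one sphere with its behaviour along straight lines.
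\end{abstract}

\tableofcontents

\section{Introduction}

A projective special real (PSR) manifold is an open part of the level set $\{h=1\}$ of a real homogeneous cubic polynomial $h$ along which the negative Hessian of $h$ is Lorentzian. These manifolds are the target spaces of the vector multiplet scalars in five-dimensional supergravity \cite{GST,DV}. The complete ones give rise to complete quaternionic K\"ahler manifolds \cite{CHM}, and completeness amounts to being closed in the ambient vector space \cite[Thm.\,2.5]{CNS}.

One would therefore like to describe all closed connected PSR manifolds up to linear equivalence. Lists are available for curves \cite{CHM}, for surfaces \cite{CDL}, and for homogeneous spaces \cite{DV}. For arbitrary dimension Lindemann found the following description, and the purpose of this work is to give a simple proof of it.

\begin{Th}[{\cite[Thm.\,1.1]{L1}}]
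\label{thm_main}
Let $n\geq 1$. Write the points of $\R^{n+1}=\R\times\R^n$ as $(x,y)$, put $e=(1,0)$, and equip $\R^n$ with the standard scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Define
\begin{align*}
\cA_n&:=\left\{x^3-x\langle y,y\rangle+P_3(y)\ \middle|\ P_3\in\Sym^3(\R^n)^*\right\}\subset\Sym^3(\R^{n+1})^*,\\
\cC_n&:=\left\{x^3-x\langle y,y\rangle+P_3(y)\ \middle|\ \max_{\|y\|=1}P_3(y)\leq\frac{2}{3\sqrt3}\right\}\subset\cA_n,
\end{align*}
and for $h\in\cA_n$ let $\cH_h$ be the connected component of $e$ in $\{h=1\}$.
\begin{enumerate}
\item[(i)] Every $h\in\cC_n$ is hyperbolic, and $\cH_h$ is a closed connected PSR manifold.
\item[(ii)] Every $n$-dimensional closed connected PSR manifold $\cH$ is equivalent to $\cH_{\widetilde h}$ for some $\widetilde h\in\cC_n$.
\item[(iii)] The affine space $\cA_n$ has dimension $\frac{n^3+3n^2+2n}{6}$, and $\cC_n$ is a compact convex subset of it. The coefficients of the elements of $\cC_n$ are uniformly bounded, by a constant independent of $n$. The boundary $\partial\cC_n$ of $\cC_n$ in $\cA_n$ is a continuous submanifold of $\Sym^3(\R^{n+1})^*$.
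\item[(iv)] For any $\cH$ and $\widetilde h$ as in (ii), $\cH$ has regular boundary behaviour if and only if $\widetilde h\notin\partial\cC_n$.
\end{enumerate}
\end{Th}

Most of the work in \cite{L1} goes into (i) and (iv). Part (i) is reduced to surfaces and then, by a deformation argument, to a two-parameter family of cubics. That family is treated by explicit changes of the base point and an estimate of a Hessian determinant \cite[Prop.\,4.14, Thm.\,4.15]{L1}. Part (iv) is checked case by case against the classification of surfaces, with one step left to computer algebra \cite[Thm.\,4.12]{L1}. Part (ii) uses results of \cite{CNS} on the cone over $\cH$ which depend on the Sacksteder--van Heijenoort theorem, and (iii) uses eigenvalue estimates \cite[Prop.\,4.9]{L1}. The theorem is the starting point of \cite{L2}, and we know of no essentially different proof in the literature.

Our proof needs none of these tools. The inequality defining $\cC_n$ says that $h\leq 0$ on the sphere $S=\{x=1,\ \|y\|=\sqrt3\}$, and $S$ is also the zero set of $\partial_xh$ in the hyperplane $\{x=1\}$. If the maximum of $h$ on $S$ is positive, it is attained at a non-hyperbolic point, and if it is zero, it is attained at a singular point. For the two converse statements we use that a line in $\{x=1\}$ through a point inside $S$ meets $S$ on both sides of that point. Since $h$ has degree three, its signs at these two intersections already force the required sign of the Hessian.

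There is closely related work on polynomials that are hyperbolic in the different sense of G\r{a}rding, which requires $s\mapsto h(se+v)$ to have only real roots for every $v$. Using the discriminant, Saunderson showed that, up to a rescaling of $y$, the elements of $\cA_n$ with this property are exactly those of $\cC_n$ \cite[Prop.\,5.1]{S}. Netzer notes that this set is compact and convex because it is a norm ball, and that its inner points are those for which the roots are simple \cite[Sect.\,1.1]{N}. We use the same norm ball argument in (iii). The cone over $S$ bounds the derivative cone of \cite{R}, and the signs of $h$ and $\partial_xh$ on it also appear in the proof of \cite[Thm.\,2.2]{N}. One could derive (i) from Saunderson's criterion and G\r{a}rding's theorem that $e$ may be replaced by any point of its component in $\{h>0\}$ \cite{G}. For (iv) one could add the results of \cite{NS} on the curvature of smooth hyperbolicity cones. The argument below bypasses that theory as well: it involves no discriminant, no complex roots, and no convexity of the cone over $\cH$. The idea behind our proof of (i) is the classical remark that a line through a point inside an oval of a cubic meets the cubic in two, and hence three, real points.

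\section{Preliminaries}

We recall the definitions, following \cite{CNS,L1}. Let $h$ be a homogeneous cubic polynomial on $\R^{n+1}$ with Hessian $\partial^2h$. For $p,v\in\R^{n+1}$ and $s,t\in\R$ we have the Taylor expansion
\begin{equation}\label{eqn_taylor}
h(sp+tv)=s^3h(p)+s^2t\,dh_p(v)+\tfrac12st^2\,\partial^2h_p(v,v)+t^3h(v)
\end{equation}
and the Euler identities
\begin{equation}\label{eqn_euler}
dh_p(p)=3h(p),\qquad \partial^2h_p(p,\cdot)=2\,dh_p.
\end{equation}
In particular, $\{h=1\}$ is a smooth hypersurface.

\begin{Def}
A point $p$ with $h(p)>0$ is a \textsf{hyperbolic point} of $h$ if $-\partial^2h_p$ has signature $(n,1)$, and $h$ is \textsf{hyperbolic} if it has such a point. A \textsf{PSR manifold} is a non-empty open subset $\cH$ of $\{h=1\}$ all of whose points are hyperbolic. It is a \textsf{CCPSR manifold} if it is connected and closed in $\R^{n+1}$. Two PSR manifolds $\cH\subset\{h=1\}$ and $\widetilde\cH\subset\{\widetilde h=1\}$ are \textsf{equivalent} if $\widetilde h=h\circ A$ and $A(\widetilde\cH)=\cH$ for some $A\in\mathrm{GL}(n+1)$.
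\end{Def}

Thus the CCPSR manifolds are the connected components of $\{h=1\}$ that consist of hyperbolic points. If $h(p)>0$, then by \eqref{eqn_euler} the splitting $\R^{n+1}=\R p\oplus\ker dh_p$ is orthogonal for $\partial^2h_p$, and $\partial^2h_p(p,p)>0$. Hence
\begin{equation}\label{eqn_criterion}
p\text{ is hyperbolic}\quad\Longleftrightarrow\quad \partial^2h_p(v,v)<0\ \text{ for all }v\in\ker dh_p\setminus\{0\}.
\end{equation}

The map $(r,p)\mapsto rp$ is a homeomorphism from $\R_{>0}\times\{h=1\}$ onto $\{h>0\}$. For a connected component $\cH$ of $\{h=1\}$, the cone $U=\R_{>0}\cdot\cH$ is therefore a connected component of $\{h>0\}$. So $U$ is open and $h$ vanishes on $\partial U$.

\begin{Def}[{\cite[Def.\,1.17]{CNS}, \cite[Def.\,4.10]{L1}}]
\label{def_regular}
A CCPSR manifold $\cH\subset\{h=1\}$ with cone $U$ has \textsf{regular boundary behaviour} if at every $p\in\partial U\setminus\{0\}$
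\begin{enumerate}
\item[(a)] $dh_p\neq0$, and
\item[(b)] the restriction of $-\partial^2h_p$ to $T_p\partial U$ is positive semi-definite with one-dimensional kernel.
\end{enumerate}
\end{Def}

If (a) holds at $p$, then $h$ is a coordinate function near $p$, so $\partial U$ agrees with $\{h=0\}$ near $p$ and $T_p\partial U=\ker dh_p$. Hyperbolicity of $p$ and the conditions (a) and (b) are unaffected by positive rescalings of $p$ and by linear changes of coordinates.

\section{Standard form for CCPSR manifolds and a test sphere}

We first bring $h$ into $\cA_n$. This normalisation is known from supergravity \cite{GST,DV}, see also \cite[Prop.\,3.1]{L1}.

\begin{Prop}
\label{prop_standard}
Let $\cH\subset\{h=1\}$ be a CCPSR manifold and $p\in\cH$. Then there is $A\in\mathrm{GL}(n+1)$ with $Ae=p$, $\widetilde h:=h\circ A\in\cA_n$, and $A(\cH_{\widetilde h})=\cH$.
\begin{proof}
By \eqref{eqn_criterion}, $\ker dh_p$ has a basis $v_1,\ldots,v_n$ that is orthonormal for $-\frac12\partial^2h_p$. Put $A(x,y)=xp+\sum_iy_iv_i$. Then \eqref{eqn_taylor} gives $\widetilde h=x^3-x\langle y,y\rangle+h\left(\sum_iy_iv_i\right)$, and $A$ maps the component of $e$ in $\{\widetilde h=1\}$ onto the component of $p$ in $\{h=1\}$.
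\end{proof}
\end{Prop}

From now on let $h=x^3-x\langle y,y\rangle+P_3(y)\in\cA_n$ and $U=\R_{>0}\cdot\cH_h$. In the hyperplane $\{x=1\}$ consider the open ball and the sphere
\begin{equation*}
B:=\left\{(1,y)\ \middle|\ \|y\|<\sqrt3\right\},\qquad S:=\left\{(1,y)\ \middle|\ \|y\|=\sqrt3\right\}.
\end{equation*}
Since $\partial_xh=3x^2-\|y\|^2$, we have
\begin{equation}\label{eqn_dx}
dh_p(e)>0\ \text{ for }p\in B,\qquad dh_q(e)=0\ \text{ for }q\in S.
\end{equation}
For a unit vector $u\in\R^n$ we find $h(1,\sqrt3u)=3\sqrt3P_3(u)-2$, so that
\begin{equation}\label{eqn_mu}
\mu(h):=\max_Sh=3\sqrt3\,\max_{\|u\|=1}P_3(u)-2.
\end{equation}
Thus $\cC_n=\{h\in\cA_n\mid\mu(h)\leq0\}$.

\begin{Lem}
\label{lem_sphere}
For every $h\in\cA_n$ the following hold.
\begin{enumerate}
\item[(i)] A point $q\in S$ lies in $U$ if $h(q)>0$, and in $\partial U$ if $h(q)=0$.
\item[(ii)] If $\mu(h)\leq0$, then $U\subset\R_{>0}\cdot B$.
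\end{enumerate}
\begin{proof}
(i) Let $q=(1,y)\in S$ with $h(q)\geq0$. For $0\leq t<1$,
\begin{equation*}
h(1,ty)=1-3t^2+(2+h(q))\,t^3=(1-t)^2(1+2t)+h(q)\,t^3>0.
\end{equation*}
So the half-open segment from $e$ to $q$ lies in $U$, and $q\in\overline U$. The claim follows because $h$ is positive on $U$ and zero on $\partial U$.

(ii) The open cone $\R_{>0}\cdot B$ contains $e$, and $h\leq0$ on its boundary $\R_{\geq0}\cdot S$. The connected set $U$ contains $e$ and misses this boundary.
\end{proof}
\end{Lem}

\section{Construction of the generating set}

The sign of $\mu(h)$ decides both whether $\cH_h$ is a CCPSR manifold and how it behaves at the boundary.

\begin{Th}
\label{thm_ccpsr}
Let $h\in\cA_n$. Then $\cH_h$ is a CCPSR manifold if and only if $\mu(h)\leq0$.
\begin{proof}
We have to decide when all points of $U$ are hyperbolic. If $\mu(h)>0$, choose $q\in S$ with $h(q)>0$. Then $q\in U$ by Lemma \ref{lem_sphere}\,(i). We have $dh_q(e)=0$ by \eqref{eqn_dx}, while $\partial^2h_q(e,e)=6$. By \eqref{eqn_criterion}, $q$ is not hyperbolic.

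Now let $\mu(h)\leq0$. By Lemma \ref{lem_sphere}\,(ii) it suffices to verify \eqref{eqn_criterion} for $p\in U\cap B$. Let $v\in\ker dh_p\setminus\{0\}$. The plane spanned by $p$ and $v$ cuts $\{x=1\}$ in a line through $p$, and this line meets $S$ on both sides of $p$. As $h(p)>0$ and $h\leq0$ on $S$, the line contains two distinct zeros $q_1,q_2$ of $h$. Distinct points of $\{x=1\}$ are not proportional. Hence each $q_i$ is a non-zero multiple of a vector $s_ip+v$, and $s_1\neq s_2$. So the polynomial
\begin{equation*}
s\mapsto h(sp+v)=h(p)\,s^3+\tfrac12\partial^2h_p(v,v)\,s+h(v)
\end{equation*}
has two distinct real zeros. It would be strictly increasing if $\partial^2h_p(v,v)\geq0$. Therefore $\partial^2h_p(v,v)<0$.
\end{proof}
\end{Th}

\begin{Th}
\label{thm_regular}
Let $h\in\cC_n$. Then $\cH_h$ has regular boundary behaviour if and only if $\mu(h)<0$.
\begin{proof}
If $\mu(h)=0$, choose $q\in S$ with $h(q)=0$. Then $q\in\partial U\setminus\{0\}$ by Lemma \ref{lem_sphere}\,(i). The differential $dh_q$ vanishes on $T_qS$ because $q$ maximises $h|_S$, on $e$ by \eqref{eqn_dx}, and on $q$ by \eqref{eqn_euler}. Together these span $\R^{n+1}$. So $dh_q=0$, and condition (a) of Definition \ref{def_regular} fails.

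Now let $\mu(h)<0$ and $p\in\partial U\setminus\{0\}$. By Lemma \ref{lem_sphere}\,(ii) we can rescale $p$ to lie in $B\cup S$. Since $h(p)=0$ and $h<0$ on $S$, we get $p\in B$, and (a) follows from \eqref{eqn_dx}. By \eqref{eqn_euler},
\begin{equation*}
T_p\partial U=\ker dh_p=\R p\oplus W,\qquad W:=\ker dh_p\cap\{x=0\},
\end{equation*}
and $\partial^2h_p(p,\cdot)$ vanishes on $\ker dh_p$. For (b) it thus remains to show that $\partial^2h_p(v,v)<0$ for all $v\in W\setminus\{0\}$. For such a vector \eqref{eqn_taylor} reads
\begin{equation*}
h(p+tv)=t^2\left(\tfrac12\partial^2h_p(v,v)+t\,h(v)\right).
\end{equation*}
The line $t\mapsto p+tv$ meets $S$ at two parameters $t_-<0<t_+$. The bracket is an affine function of $t$ which is negative at $t_-$ and at $t_+$. Hence it is negative at $t=0$.
\end{proof}
\end{Th}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Part (i) follows from \eqref{eqn_mu} and Theorem \ref{thm_ccpsr}. Together with Proposition \ref{prop_standard}, these also give (ii).

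For (iii), identify $\cA_n$ with $\Sym^3(\R^n)^*$, which has dimension $\binom{n+2}{3}=\frac{n^3+3n^2+2n}{6}$. Cubic forms are odd, so $\|P_3\|_\infty:=\max_{\|y\|=1}P_3(y)=\max_{\|y\|=1}|P_3(y)|$ is a norm, and $\cC_n$ is its closed ball of radius $\frac{2}{3\sqrt3}$. Hence $\cC_n$ is compact and convex, and $\partial\cC_n=\{\mu=0\}$. If $|\cdot|_2$ is a Euclidean norm on $\Sym^3(\R^n)^*$, the radial homeomorphism $P_3\mapsto\frac{\|P_3\|_\infty}{|P_3|_2}P_3$, $0\mapsto0$, carries $\partial\cC_n$ onto a round sphere. So $\partial\cC_n$ is a continuous submanifold of the affine subspace $\cA_n$, and thus of $\Sym^3(\R^{n+1})^*$. For the uniform bound, view $P_3$ as a symmetric trilinear form. For an element of $\cC_n$ and unit vectors $u_1,u_2,u_3$, polarisation gives
\begin{equation*}
|P_3(u_1,u_2,u_3)|=\frac1{48}\,\Bigg|\sum_{\varepsilon\in\{\pm1\}^3}\varepsilon_1\varepsilon_2\varepsilon_3\,P_3(\varepsilon_1u_1+\varepsilon_2u_2+\varepsilon_3u_3)\Bigg|\leq\frac{8\cdot27}{48}\,\|P_3\|_\infty\leq\sqrt3.
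\end{equation*}
All coefficients of $P_3$ therefore have absolute value at most $6\sqrt3$.

Finally, (iv) follows from Theorem \ref{thm_regular}, because $\partial\cC_n=\{\mu=0\}$ and regular boundary behaviour is preserved under equivalence.
\end{proof}

\section{A further application}

The proof of Theorem \ref{thm_main} is finished. We add that Lemma \ref{lem_sphere} also leads quickly to the completeness theorem \cite[Thm.\,2.5]{CNS}, for which a second proof is given in \cite[Prop.\,5.3]{L1}. The ball used below is that of \cite[Cor.\,4.4]{L1}, and it plays the role of the Dikin ellipsoid of interior point theory \cite{NN}. A logarithmic length estimate is also the method of \cite[Lem.\,1.15]{CNS}.

\begin{Prop}
Every CCPSR manifold $\cH\subset\{h=1\}$ is complete with respect to its centro-affine metric $g=-\frac13\partial^2h|_{T\cH\times T\cH}$.
\begin{proof}
We may assume that $h\in\cC_n$ and $\cH=\cH_h$. We claim that $p+v\in U$ whenever $p\in\cH$, $v\in T_p\cH$, and $g(v,v)<\frac12$. By Proposition \ref{prop_standard} and Theorem \ref{thm_ccpsr} it is enough to check this for $p=e$ and all $h\in\cC_n$. There $v=(0,\sqrt3\,tu)$ with $\|u\|=1$ and $t\geq0$, and $g(v,v)=2t^2$. The claim follows since
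\begin{equation*}
h(1,\sqrt3\,tu)\geq1-3t^2-2t^3=(1+t)^2(1-2t)>0\qquad\text{for all }0\leq t<\tfrac12.
\end{equation*}

By Lemma \ref{lem_sphere}\,(ii), the linear function $x$ is positive on $U$. Applying the claim to $\pm v$ and rescaling $v$ yields $|x(v)|\leq x(p)\sqrt{2g(v,v)}$ for all $v\in T_p\cH$. So $\log x$ is a Lipschitz function on $(\cH,g)$, and every $g$-bounded set lies in $\cH\cap\{x\leq R\}$ for some $R$. The latter set is compact, because $\cH$ is closed and contained in $\{\|y\|<\sqrt3\,x\}$. Hence $(\cH,g)$ is complete.
\end{proof}
\end{Prop}

\end{document}
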